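\documentclass[12pt,centertags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Sch}{{\mathfrak S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[Counting eigenvalues in even dimensions]{Counting eigenvalues of Schr\"odinger operators with complex potentials in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Frank--Laptev--Safronov bound on the number of eigenvalues of a Schr\"odinger operator with an exponentially decaying complex potential, known in odd dimensions, holds in even dimensions as well. We also lower its exponent in every dimension $d\geq2$. In odd dimensions the new bound is optimal up to logarithms.
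\end{abstract}

\maketitle

\section{Introduction}

This paper gives a bound on the total number of eigenvalues of a Schr\"odinger operator $-\Delta+V$ in $L^2(\R^d)$ when the potential is complex and the dimension is even. We consider potentials which decay exponentially, in the sense that the scale invariant quantity
\begin{equation}\label{M}
 M=\frac1\varepsilon\int_{\R^d}e^{\varepsilon|x|}\,|V(x)|^{(d+1)/2}\,dx
\end{equation}
is finite for some $\varepsilon>0$. The spectrum in $\C\setminus[0,\infty)$ then consists of isolated eigenvalues. We write $N(V)$ for their number, counted with algebraic multiplicity.

For even $d$ we will show that
\begin{equation}\label{even}
 N(V)\leq C_{d,\gamma}\,(1+M)^{\gamma}\qquad\text{for every }\ \gamma>2-\frac1d .
\end{equation}
For odd $d\geq3$ we obtain
\begin{equation}\label{odd}
 N(V)\leq C_d\,M^{2-\frac2{d+1}}\log(2+M),
\end{equation}
and we prove that no exponent below $2-\frac{2}{d+1}$ is possible in any dimension $d\geq 2$.

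That exponential decay makes $N(V)$ finite is a classical result of Naimark on the half-line and of Martirosyan in three dimensions. Pavlov showed that on the half-line the critical rate of decay is $e^{-c\sqrt x}$, so that, in contrast to real potentials, no power rate suffices. We refer to \cite{FLS} for this history. In that paper Frank, Laptev and Safronov proved the quantitative bound
\begin{equation}\label{fls}
 N(V)\leq C_d\,M^2,\qquad d\geq3\text{ odd},
\end{equation}
and its analogue on the half-line. Later counting results concern one-dimensional operators \cite{BFV,Stepanenko} or resonances in odd dimensions \cite{Cuenin}. In even dimensions there are bounds on the resonances of a fixed compactly supported perturbation \cite{Vodev}, with constants depending on the perturbation. To our knowledge, however, it has remained open whether (\ref{fls}), or any bound on $N(V)$ in terms of $M$, holds in an even dimension. Inequality (\ref{even}) settles this question, see Corollary \ref{cor} below.

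The parity of $d$ matters for the following reason. The eigenvalues $-\kappa^2$, $\re\kappa>0$, correspond to the zeros of a regularized perturbation determinant. For odd $d$ the determinant continues to a larger half-plane, and Jensen's formula counts its zeros. This is the method of \cite{FLS}, and (\ref{odd}) results from running it with two Schatten norms instead of one. For even $d$ the determinant has a logarithmic branch point at $\kappa=0$. The weight which Jensen's formula gives to a zero vanishes as the zero approaches this point, so small eigenvalues escape the count.

To count them we use the operator behind the determinant. The coefficient of $\log\kappa$ in the free resolvent has rank $O(\ell^{d-1})$ modulo $\kappa^\ell$. As a consequence, in a suitably normalized determinant the power $\kappa^n$ is accompanied by only $O(n^{1-1/d})$ logarithms. After the substitution $\kappa=e^{-t}$ we arrive at a function of the kind treated in the next theorem.

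\begin{thm}\label{thm:zeros}
Let $0<\theta<1$, $A\geq1$ and $\delta>0$. Let $p_0,p_1,\dots$ be polynomials whose coefficients have modulus at most $1$, with $\deg p_n\leq A(n+1)^\theta$, and put
\[
 g(t)=\sum_{n\geq0}e^{-nt}p_n(t),\qquad \re t>0 .
\]
Suppose that $K\geq2$ and $\max_{|t-3|\leq1}|g(t)|\geq e^{-K}$. Then $g$ has at most $CK^{1+\theta+\delta}$ zeros, counted with multiplicity, in the half-strip
\[
 S=\{t:\ \re t\geq3,\ |\im t|\leq\pi/2\}.
\]
The constant $C$ depends only on $\theta$, $A$ and $\delta$.
\end{thm}

The proof, given in Section \ref{sec:zeros}, removes the leading terms of the series by repeated division and differentiation. This device is familiar from the theory of exponential polynomials, and from Roussarie's work on limit cycles \cite{Roussarie}, where expansions in powers and logarithms also occur. We combine it with Voorhoeve's complex form of Rolle's theorem \cite{Voorhoeve}. The bounds (\ref{even}) and (\ref{odd}) and the lower bound are proved in Section \ref{sec:schr}. The resolvent estimates which they require are derived in the appendix, starting from a theorem of Frank and Sabin \cite{FS}.

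\section{The proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

Throughout this section $g$ is as in Theorem \ref{thm:zeros}, and $t_*$ is a point with $|t_*-3|\leq1$ and $|g(t_*)|\geq e^{-K}$. We fix $\beta\in(1,3/2]$. Constants $c,C>0$ depend only on $\theta$, $A$ and $\beta$. For a polynomial $p$ let $\|p\|$ be the largest modulus of a coefficient, so that
\begin{equation}\label{poly}
 |p(t)|\leq\|p\|\,(1+|t|)^{\deg p}.
\end{equation}
In particular, the series for $g$ converges locally uniformly in $\re t>0$.

We first count the zeros in a bounded part of $S$.

\begin{lemma}\label{lem:near}
For $x\geq3$ the function $g$ has at most $CKx^\beta$ zeros in $S\cap\{\re t\leq x\}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $\eta\log(1+|t|)\leq\frac12\re t$ in the sector $|\arg(t-1)|<\pi/(2\beta)$. Since $A(n+1)^\theta\leq\eta n+C$, inequality (\ref{poly}) gives $|g(t)|\leq C(1+|t|)^C$ there. Hence $(2t)^{-k}g(t)$ is bounded by $1$ in the sector for some integer $k\leq C$.

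The map $w=(t-1)^\beta$ takes the sector onto the right half-plane. Let $w_*$ be the image of $t_*$, and let $w_j$ be the images of the zeros to be counted. Dividing out Blaschke factors, we find
\[
 \sum_j\frac{2\re w_*\re w_j}{|w_*+\overline{w_j}|^2}\leq\sum_j\log\left|\frac{w_*+\overline{w_j}}{w_*-w_j}\right|\leq K+k\log8 .
\]
All these points satisfy $|w|\geq1$ and $|\arg w|\leq3\pi/8$. Moreover, $|w_*|\leq C$ and $|w_j|\leq Cx^\beta$. So each term on the left is at least $cx^{-\beta}$.
\end{proof}

For the remaining zeros we use the argument principle. Let $\Gamma$ be the boundary of a rectangle. If $f$ is holomorphic near $\Gamma$ and has no zero on $\Gamma$, let $\var(f)$ be the total variation of $\arg f$ along $\Gamma$. Clearly $\var(f_1f_2)\leq\var(f_1)+\var(f_2)$. The following inequality is due to Voorhoeve \cite{Voorhoeve}; we include the short argument.

\begin{lemma}\label{lem:rolle}
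If $f$ and $f'$ have no zeros on $\Gamma$, then $\var(f)\leq\var(f')+4\pi$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the restriction of $f$ to one side, parametrized by arc length, and let $h=\varphi'/\varphi$. This side contributes $\int|\im h|$ to $\var(f)$ and $\int|\im(\varphi''/\varphi')|$ to $\var(f')$. We may assume that $\im h$ is not identically zero, so that it has finitely many zeros. The modulus $\psi\in[0,\pi]$ of the principal argument of $h$ is continuous, and $\psi'=\sgn(\im h)\im(h'/h)$ wherever $\im h\neq0$. Since $\varphi''/\varphi'=h+h'/h$, it follows that
\[
 |\im h|\leq|\im(\varphi''/\varphi')|-\psi' .
\]
Now integrate and sum over the four sides.
\end{proof}

\begin{lemma}\label{lem:far}
There is $x_0$ with $3\leq x_0\leq CK^\theta\log K$ such that $g$ has at most $CK^{1+\theta}$ zeros in $S\cap\{\re t>x_0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a term.} By (\ref{poly}),
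\[
 e^{-K}\leq|g(t_*)|\leq\sum_{j\geq0}e^{-2j}\,5^{A(j+1)^\theta}\|p_j\|\leq C\max_{j\geq0}e^{-j}\|p_j\| .
\]
Let the maximum be attained at $j=n$. Then $p_n\neq0$ and
\begin{equation}\label{choice}
 n\leq K+C,\qquad \|p_{n+s}\|\leq e^s\|p_n\|\quad(s\geq1).
\end{equation}
Put $b=\lfloor A(n+1)^\theta\rfloor+1$. Thus $b\leq CK^\theta$, the polynomials $p_0,\dots,p_n$ have degree less than $b$, and
\begin{equation}\label{degs}
 \deg p_{n+s}\leq b(s+1)^\theta\leq2bs\qquad(s\geq1).
\end{equation}

\emph{Step 2: removal of the preceding terms.} With $\partial=d/dt$ define $g_0=g$ and $g_{j+1}=e^t\partial^bg_j$ for $0\leq j<n$. The passage from $g_j$ to $g_{j+1}$ annihilates the term coming from $p_j$. Therefore
\[
 g_n(t)=\sum_{s\geq0}e^{-st}P_s(t),\qquad P_s=\prod_{l=s+1}^{s+n}(\partial-l)^b\,p_{n+s},
\]
and $\deg P_s=\deg p_{n+s}$. We claim that
\begin{equation}\label{Ps}
 \|P_s\|\leq K^{Cbs}\|P_0\|\qquad(s\geq1).
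\end{equation}
To see this, let $\tau=2(n+1)b$ and $\|p\|_*=\sum_j\tau^j|p^{(j)}(0)|$. Then
\[
 \|p'\|_*\leq\tau^{-1}\|p\|_*,\qquad \|p\|\leq\|p\|_*\leq(1+\tau\deg p)^{\deg p}\|p\| .
\]
For $l\geq1$ the operator $\partial-l$ thus multiplies $\|p\|_*$ by a factor between $l(1-1/\tau)$ and $l(1+1/\tau)$. As $nb\leq\tau/2$, we obtain
\[
 \tfrac12\Lambda_s\|p_{n+s}\|_*\leq\|P_s\|_*\leq2\Lambda_s\|p_{n+s}\|_*,\qquad\Lambda_s=\prod_{l=s+1}^{s+n}l^b .
\]
Here $\Lambda_s/\Lambda_0=\binom{n+s}{s}^b\leq(n+1)^{bs}$. Together with (\ref{choice}) and (\ref{degs}) this gives
\[
 \frac{\|P_s\|}{\|P_0\|}\leq4e^s(n+1)^{bs}(1+\tau b)^b(1+2\tau bs)^{b(s+1)^\theta}.
\]
The numbers $n+1$, $b$ and $\tau$ are at most $K^C$, and $(s+1)^\theta\log(s+1)\leq Cs$. This proves (\ref{Ps}).

\emph{Step 3: the term $P_0$ dominates.} Suppose that $t$ has distance at least $1$ from each zero $a_j$ of $P_0$. Then $1+|a_j|\leq(2+|t|)|t-a_j|$, and factorizing $P_0$ we get
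\[
 |P_0(t)|\geq\|P_0\|\,(2+|t|)^{-b}.
\]
Let $x_1=C_1b\log K$, and suppose in addition that $x=\re t\geq x_1-1$ and $|\im t|\leq5b+3$. If $C_1$ is large enough, then $|t|\leq2x$ and $K^{Cb}(2+2x)^{3b}\leq e^{x/2}$, because $b\leq CK$. By (\ref{poly}), (\ref{degs}) and (\ref{Ps}),
\begin{equation}\label{dom}
 \left|\frac{g_n(t)}{P_0(t)}-1\right|\leq\sum_{s\geq1}\left(e^{-x}K^{Cb}(2+2x)^{3b}\right)^s\leq2e^{-x/2}\leq\frac12 .
\end{equation}
In particular, neither $g_n$ nor any of the functions $\partial^kg_j$, $0\leq j<n$, $0\leq k\leq b$, vanishes identically.

\emph{Step 4: counting.} Let $\Gamma$ bound a rectangle $[x',x'']\times[-y',y'']$, where
\[
 x'\in[x_1,x_1+5b],\qquad y',y''\in[2,2+5b],
\]
and $x''$ is arbitrarily large. Since $P_0$ has fewer than $b$ zeros, we can arrange that $\Gamma$ has distance at least $2$ from all of them. We can also avoid the countably many zeros of the functions listed at the end of Step 3.

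By (\ref{dom}) and Cauchy's estimate, the logarithmic derivative of $g_n/P_0$ is $O(e^{-\re t/2})$ on $\Gamma$. Hence $\var(g_n/P_0)\leq Cb$. The argument of a linear factor varies by at most $\pi$ on each side, so $\var(P_0)\leq4\pi b$. Thus $\var(g_n)\leq Cb$. Since $\var(e^{-t})=2(y'+y'')\leq Cb$, Lemma \ref{lem:rolle} shows that
\[
 \var(g_j)\leq\var(\partial^bg_j)+4\pi b\leq\var(g_{j+1})+Cb,\qquad 0\leq j<n .
\]
Consequently $\var(g)\leq C(n+1)b\leq CK^{1+\theta}$, uniformly in $x''$. The argument principle now gives the assertion with $x_0=x_1+5b$.
\end{proof}

By Lemmas \ref{lem:near} and \ref{lem:far}, the number of zeros in $S$ is at most
\[
 CK(K^\theta\log K)^\beta+CK^{1+\theta}.
\]
Theorem \ref{thm:zeros} follows on choosing $\beta$ with $\beta\theta<\theta+\delta$.

\begin{rem}\label{rem:sharp}
The exponent $1+\theta$ cannot be lowered. Order the functions $t^je^{-nt}$ with $n\leq N$ and $j\leq A(n+1)^\theta$ by their growth as $t\to+\infty$. Start with the smallest one, $e^{-Nt}$, and add the others in turn, with alternating signs and sufficiently small coefficients. Each addition creates a new sign change on $(3,\infty)$. This produces at least $cN^{1+\theta}$ zeros, while $K=3N+1$ is admissible.
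\end{rem}

\section{Schr\"odinger operators}\label{sec:schr}

Let $d\geq2$ and let $V$ be such that (\ref{M}) is finite. The operator $-\Delta+V$ is defined by its sectorial form on $H^1(\R^d)$. Replacing $V(x)$ by $s^2V(sx)$ and $\varepsilon$ by $s\varepsilon$ changes neither $N(V)$ nor $M$, so we may assume that $\varepsilon=(d+1)(2d+1)$. We put
\[
 q=\frac{d+1}2,\qquad m=M^{1/q},\qquad W_1=|V|^{1/2},\qquad W_2=V/|V|^{1/2},
\]
with $W_2=0$ where $V=0$. H\"older's inequality gives
\begin{equation}\label{weights}
 \big\|e^{2d|x|}W_j\big\|_{L^r}^2\leq Cm,\qquad 2\leq r\leq d+1,\quad j=1,2.
\end{equation}
From now on constants may depend on $d$ and on auxiliary exponents and angles, but not on $V$. The norm of the Schatten class $\Sch_\alpha$ is denoted by $\|\cdot\|_\alpha$.

For $\re\kappa>0$ the resolvent $(-\Delta+\kappa^2)^{-1}$ is convolution with
\[
 G_\kappa(x)=(2\pi)^{-d/2}\left(\kappa/|x|\right)^{d/2-1}K_{d/2-1}(\kappa|x|),
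\]
where $K_\nu$ is the modified Bessel function. This formula defines $G_\kappa$ for all $\kappa\in\C\setminus(-\infty,0]$. Let $T(\kappa)$ be the Birman--Schwinger operator, with kernel $W_1(x)G_\kappa(x-y)W_2(y)$. With $\Sph$ the unit sphere of $\R^d$, we also define $E_w(\kappa):L^2(\Sph)\to L^2(\R^d)$ and $B(\kappa)$ by
\begin{align*}
 (E_w(\kappa)\phi)(x)&=w(x)\int_\Sph e^{\kappa\omega\cdot x}\phi(\omega)\,d\omega,\\
 B(\kappa)&=\kappa^{d-2}E_{W_1}(\kappa)E_{W_2}(-\kappa)^{\top},
\end{align*}
where $\top$ denotes transposition of the kernel. By (\ref{weights}), the $E_{W_j}$ are holomorphic $\Sch_2$-valued functions in the disk $|\kappa|<2$. Hence $B$ is holomorphic there with values in $\Sch_1$, and
\begin{equation}\label{B}
 \|B(\kappa)\|_1\leq Cm,\qquad|\kappa|<2 .
\end{equation}

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(i)] In $\{\re\kappa>-1\}\setminus(-1,0]$ the function $T$ is holomorphic with values in $\Sch_d$, and
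\[
 \|T(\kappa)\|_d^d\leq\frac{Cm^d}{|\kappa|},\qquad\|T(\kappa)\|_{d+1}^{d+1}\leq\frac{Cm^{d+1}}{|\kappa|^2}.
\]
\item[(ii)] In $\{\re\kappa>0\}$ it is holomorphic with values in $\Sch_q$, and
\[
 \|T(\kappa)\|_q^q\leq C_\varphi M/|\kappa|\qquad\text{for }|\arg\kappa|\leq\varphi<\pi/2 .
\]
If $d\geq3$, then also $\|T(\kappa)\|\leq Cm$ for all $\re\kappa>0$.
\item[(iii)] There are a constant $c_d$, equal to $0$ for odd $d$, and a holomorphic $\Sch_q$-valued function $T_0$ in the disk $|\kappa|<2$ such that
\[
 T(\kappa)=T_0(\kappa)-c_d\log\kappa\;B(\kappa),\qquad\|T_0(\kappa)\|_q\leq Cm .
\]
\end{enumerate}
\end{lemma}

We postpone the proof to the appendix and recall some facts about regularized determinants, see \cite{DS} Section XI.9 and \cite{Simon} Chapter 9. For an integer $p\geq2$ and $X\in\Sch_p$ one sets
\[
 \Det_p(I+X)=\det\big((I+X)\mathcal E_p(X)\big),\qquad\mathcal E_p(X)=\exp\sum_{j=1}^{p-1}\frac{(-X)^j}j .
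\]
For $p-1\leq\alpha\leq p$ one has
\begin{equation}\label{det}
\begin{aligned}
 \log|\Det_p(I+X)|&\leq C\|X\|_\alpha^\alpha,\\
 \log|\Det_p(I+X)|&\geq-C\|X\|_\alpha^\alpha\qquad\text{if }\|X\|\leq1/2 .
\end{aligned}
\end{equation}
For $p\geq q$ let $D_p(\kappa)=\Det_p(I+T(\kappa))$. By the Birman--Schwinger principle, a point $\kappa$ with $\re\kappa>0$ is a zero of $D_p$ of order $k$ exactly when $-\kappa^2$ is an eigenvalue of $-\Delta+V$ of algebraic multiplicity $k$, see \cite{LS,Frank,FLS}.

The next two lemmas supply the hypotheses of Theorem \ref{thm:zeros}. In both of them $d$ is even and
\[
 p=d/2+1,\qquad\mu=1+M,
\]
so that $p-1<q<p$. The determinant $D_p$ itself is unsuitable, since its regularizing factor contains $\log\kappa$ in an exponent. We therefore regularize with respect to $T_0$ alone and treat the logarithm as an independent variable:
\[
 F(\kappa,t)=\det\Big(\big(I+T_0(\kappa)+c_dtB(\kappa)\big)\,\mathcal E_p(T_0(\kappa))\Big),\qquad|\kappa|<2,\ t\in\C .
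\]
The operator under the determinant differs from $I$ by a holomorphic $\Sch_1$-valued function, so $F$ is holomorphic.

\begin{lemma}\label{lem:degree}
We have $F(\kappa,t)=\sum_{n\geq0}\kappa^nf_n(t)$, where the $f_n$ are polynomials with coefficients of modulus at most $e^{C\mu}$ and
\[
 \deg f_n\leq C(n+1)^{1-1/d}.
\]
For $\re t>0$ and $|\im t|<\pi/2$ we have $F(e^{-t},t)=e^{h(t)}D_p(e^{-t})$, where $h$ is holomorphic and $|h(t)|\leq C\mu$ for $|t-3|\leq1$.
\end{lemma}

\begin{proof}
For $X\in\Sch_p$ and $Y\in\Sch_1$,
\begin{multline*}
 \det\big((I+X+Y)\mathcal E_p(X)\big)\\
 =\Det_p(I+X+Y)\exp\sum_{j=1}^{p-1}\frac{(-1)^j}j\tr\big(X^j-(X+Y)^j\big).
\end{multline*}
This is immediate for operators of finite rank and follows in general by continuity. Take $X=T_0(\kappa)$ and $Y=c_dtB(\kappa)$. If $|\kappa|\leq1$ and $|t|\leq4$, then by (\ref{B}) and Lemma \ref{lem:res}(iii) the sum in the exponent has modulus at most $C(1+m)^{p-1}\leq C\mu$. Since $X+Y=T(e^{-t})$ for $\kappa=e^{-t}$, this proves the last assertion. Using (\ref{det}) with $\alpha=q$ we also get $|F|\leq e^{C\mu}$ on the unit bidisk, and Cauchy's estimate bounds the Taylor coefficients of $F$.

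To bound the degrees, fix $\ell\geq1$. Let $\Pi$ be the orthogonal projection in $L^2(\Sph)$ onto the restrictions of polynomials of degree less than $\ell$. Its rank $r_\ell$ is at most $C\ell^{d-1}$. The $j$-th Taylor coefficient of $E_{W_1}(\kappa)$ involves only the integrals of $\phi$ against $(\omega\cdot x)^j$, so $E_{W_1}(\kappa)(I-\Pi)$ is divisible by $\kappa^\ell$. Hence
\[
 c_dB(\kappa)=B_1(\kappa)+\kappa^\ell B_2(\kappa),
\]
where $B_1,B_2$ are holomorphic with values in $\Sch_1$ and $B_1(\kappa)$ has rank at most $r_\ell$. The function
\[
 \widetilde F(\kappa,u,v)=\det\Big(\big(I+T_0(\kappa)+uB_1(\kappa)+vB_2(\kappa)\big)\,\mathcal E_p(T_0(\kappa))\Big)
\]
is holomorphic for $|\kappa|<2$ and $u,v\in\C$, and it is a polynomial of degree at most $r_\ell$ in $u$. Since $F(\kappa,t)=\widetilde F(\kappa,t,\kappa^\ell t)$, a monomial $\kappa^nt^j$ can occur in $F$ only if $j\leq r_\ell+n/\ell$. It remains to choose $\ell=\lceil(n+1)^{1/d}\rceil$.
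\end{proof}

\begin{lemma}\label{lem:lower}
For every $\beta\in(1,3/2]$,
\[
 \max_{|t-3|\leq1}|D_p(e^{-t})|\geq\exp(-C\mu^\beta).
\]
\end{lemma}

\begin{proof}
In the sector $|\arg\kappa|<\pi/(2\beta)$ we have $1/|\kappa|\leq C\re(1/\kappa)$. By Lemma \ref{lem:res}(ii) and (\ref{det}) there is therefore a constant $C_2$ such that
\[
 f(\kappa)=e^{-C_2\mu/\kappa}D_p(\kappa)
\]
is bounded by $1$ in this sector. If $R=C_3\mu$ with $C_3\geq1$ large, then $\|T(R)\|_q\leq1/2$, and (\ref{det}) gives $|f(R)|\geq c$.

The function $u(w)=-\log|f(w^{1/\beta})|$ is nonnegative and superharmonic in $\re w>0$. Let $w_0=e^{-3\beta}$, and choose $\rho\in(0,1)$ so small that the disk $\mathcal D=\{|w-w_0|\leq\rho|w+w_0|\}$ lies in $\{e^{-\beta t}:|t-3|\leq1\}$. By the minimum principle,
\[
 u(w)\geq\frac{\min_{\mathcal D}u}{\log(1/\rho)}\,\log\left|\frac{w+w_0}{w-w_0}\right|,\qquad\re w>0,\ w\notin\mathcal D .
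\]
Taking $w=R^\beta$ we obtain $\min_{\mathcal D}u\leq CR^\beta$. Since $|D_p|\geq|f|$, the lemma follows.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $d\geq2$ and $\varepsilon>0$, and let $V:\R^d\to\C$ be such that the number $M$ in (\ref{M}) is finite. If $d$ is even, then
\[
 N(V)\leq C_{d,\gamma}(1+M)^\gamma\qquad\text{for every }\ \gamma>2-1/d .
\]
If $d$ is odd, then $N(V)\leq C_dM^{2d/(d+1)}\log(2+M)$.
\end{thm}

\begin{proof}
\emph{Step 1: eigenvalues away from the branch point.} By Lemma \ref{lem:res}(i) and (\ref{det}), used with $\alpha=d$ and with $\alpha=d+1$,
\begin{equation}\label{two}
 \log|D_{d+1}(\kappa)|\leq C\min\left\{\frac{m^d}{|\kappa|},\frac{m^{d+1}}{|\kappa|^2}\right\}.
\end{equation}
We introduce a variable $w$ in the right half-plane. If $d$ is odd, then $D_{d+1}$ is holomorphic in $\re\kappa>-1$ by Lemma \ref{lem:res}(iii), and we take $w=\kappa+1/2$. If $d$ is even, we put
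\[
 a=e^{-3}/3,\qquad\zeta=\kappa+a,\qquad w=\zeta-4a^2/\zeta .
\]
This maps the region $\{\re\zeta>0,\ |\zeta|>2a\}$, whose closure contains no point with $\kappa\in(-\infty,0]$, conformally onto $\re w>0$.

In both cases $f(w)=D_{d+1}(\kappa)$ is bounded and holomorphic in $\re w>0$ and continuous up to the boundary, where $|\kappa|\geq c(1+|w|)$. If $w_j$ are the zeros of $f$, the Poisson--Jensen inequality gives, for large $R>0$,
\[
 \log|f(R)|+\sum_j\log\left|\frac{R+\overline{w_j}}{R-w_j}\right|\leq\frac1{\pi R}\int_\R\log^+|f(is)|\,ds .
\]
By (\ref{det}) we have $\log|f(R)|=O(R^{-2})$ as $R\to\infty$. Multiplying by $R$ and using Fatou's lemma and (\ref{two}), we find
\[
 \sum_j\re w_j\leq C\int_0^\infty\min\left\{\frac{m^d}{1+s},\frac{m^{d+1}}{(1+s)^2}\right\}ds\leq Cm^d\log(2+m).
\]
For odd $d$ every eigenvalue contributes at least $1/2$ to the sum, which proves the second assertion. For even $d$ an eigenvalue $-\kappa^2$ with $|\kappa|\geq e^{-3}$ has $\re\zeta\geq a$ and $|\zeta|\geq3a$, so that
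\[
 \re w=(1-4a^2/|\zeta|^2)\re\zeta\geq5a/9 .
\]
The number of these eigenvalues is thus at most $CM^{2d/(d+1)}\log(2+M)$. This is acceptable, since $2d/(d+1)<2-1/d$.

\emph{Step 2: eigenvalues near the branch point.} Let $d$ be even. By Lemmas \ref{lem:degree} and \ref{lem:lower}, for a suitable constant $C_4$ the function
\[
 g(t)=e^{-C_4\mu}F(e^{-t},t)
\]
satisfies the hypotheses of Theorem \ref{thm:zeros} with $\theta=1-1/d$, with $A$ depending only on $d$, and with $K=C\mu^\beta$. Every eigenvalue $-\kappa^2$ with $\re\kappa>0$ and $|\kappa|\leq e^{-3}$ yields a zero $t=-\log\kappa\in S$ of $g$, whose order equals the algebraic multiplicity. So there are at most $C\mu^{\beta(2-1/d+\delta)}$ such eigenvalues. The exponent is below $\gamma$ when $\beta-1$ and $\delta$ are small.
\end{proof}

If $d\geq3$ and $M$ is small, then $\|T(\kappa)\|<1$ for $\re\kappa>0$ by Lemma \ref{lem:res}(ii), and so $N(V)=0$. Theorem \ref{thm:main} therefore removes the parity assumption from (\ref{fls}).

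\begin{cor}\label{cor}
For every $d\geq3$ and $\varepsilon>0$,
\[
 N(V)\leq\frac{C_d}{\varepsilon^2}\left(\int_{\R^d}e^{\varepsilon|x|}|V(x)|^{(d+1)/2}\,dx\right)^2 .
\]
For $d=2$ the same holds after adding a constant to the right-hand side.
\end{cor}

\begin{rem}
An additive constant is needed in the plane, where arbitrarily weak attractive potentials have a negative eigenvalue \cite{Simon76}.
\end{rem}

For a potential $\lambda V$ with large coupling $\lambda$, the bound (\ref{fls}) has order $\lambda^{d+1}$. Theorem \ref{thm:main} gives $\lambda^d\log\lambda$ in odd dimensions and $o(\lambda^{d+1/2})$ in even dimensions. This is still far above the order $\lambda^{d/2}$ of Weyl's law for real potentials, but the next theorem shows that the power $\lambda^d$ cannot be avoided. The use of imaginary barriers to produce many eigenvalues is taken from B\"ogli and \v Stampach \cite{BS}, Stepanenko \cite{Stepanenko} and, in higher dimensions, B\"ogli, Petpradittha and \v Stampach \cite{BPS}. We prove the version that we need.

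\begin{thm}\label{thm:lower}
Let $d\geq2$, and let $V_\lambda(x)=i\lambda$ for $1<|x|<2$ and $V_\lambda(x)=0$ otherwise. Then $N(V_\lambda)\geq c_d(\lambda/\log\lambda)^d$ for all large $\lambda>0$. In particular, no bound $N(V)\leq C(1+M)^\gamma$ holds with $\gamma<2d/(d+1)$.
\end{thm}

\begin{proof}
Fix a small $\eta\in(0,1/24]$ and let $R=\eta\lambda/\log\lambda$. On spherical harmonics of degree $\ell$ the eigenvalue equation reduces to
\begin{equation}\label{radial}
 -u''+Qu+V_\lambda u=zu,\qquad Q(r)=\frac{(\ell+d/2-1)^2-1/4}{r^2}.
\end{equation}
These harmonics span a space of dimension at least $c\ell^{d-2}$. It therefore suffices to find $cR$ eigenvalues of (\ref{radial}) with $\im z>0$ for each $\ell$ with $2\leq\ell\leq\eta R$. We write $z=s^2+i\lambda$, where $s$ ranges over
\[
 \mathcal R=\{R<\re s<2R,\ -3\log R<\im s<0\}.
\]
All error terms below are uniform in $\ell$ and $s$ as $\lambda\to\infty$.

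For $1/2\leq r\leq3$ let $\xi=(s^2-Q)^{1/2}$ and $\zeta=(z-Q)^{1/2}$. Both equal $s(1+O(\eta^2)+o(1))$, their arguments are $o(1)$, and their first two derivatives in $r$ are $O(R)$. Moreover, $\im\xi<0$. Since $\im z\geq\lambda/2$, we also have
\begin{equation}\label{imz}
 \im\zeta=\frac{\im z}{2\re\zeta}\geq\frac\lambda{12R}\geq2\log\lambda .
\end{equation}
As $\im\zeta$ has constant sign, the Liouville--Green approximation (\cite{Olver} Chapter 6, Theorem 11.1) provides solutions of $y''=-\zeta^2y$ on $[1/2,3]$ with
\begin{equation}\label{wkb}
\begin{aligned}
 y_\pm&=\zeta^{-1/2}e^{\pm i\int\zeta}\,(1+O(1/R)),\\
 y_\pm'&=\pm i\zeta^{1/2}e^{\pm i\int\zeta}\,(1+O(1/R)).
\end{aligned}
\end{equation}
The same is true with $\xi$ in place of $\zeta$.

Let $u_+$ and $u_-$ be nonzero solutions of $-u''+Qu=zu$ which are square integrable at $\infty$ and at $0$, respectively. Their logarithmic derivatives are holomorphic in $z$, and integration by parts shows that $\pm\im(u_\pm'\overline{u_\pm})>0$. Write $u_+=c_+y_++c_-y_-$, with the integrals in (\ref{wkb}) starting at $r=3$. At that point
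\[
 \im(u_+'\overline{u_+})=|c_+|^2-|c_-|^2+o(|c_+|^2+|c_-|^2),
\]
so $|c_-|\leq2|c_+|$. By (\ref{imz}) we have $y_-(2)/y_+(2)=O(\lambda^{-4})$. Arguing in the same way for $u_-$ on $[1/2,1]$, we conclude that
\[
 L_+:=\frac{u_+'(2)}{u_+(2)}=i\zeta_2+O(1),\qquad L_-:=\frac{u_-'(1)}{u_-(1)}=-i\zeta_1+O(1),
\]
where $\zeta_j=\zeta(j)$. Likewise we write $\xi_j=\xi(j)$.

Now let $u$ solve $u''=-\xi^2u$ on $[1,2]$ with $u(1)=1$ and $u'(1)=L_-$. The function $H(s)=u'(2)-L_+u(2)$ is holomorphic in $\mathcal R$, and each of its zeros gives an eigenvalue of (\ref{radial}). With $\Phi=\int_1^2\xi\,dr$, formula (\ref{wkb}) for $\xi$ yields
\[
 -2i(\xi_1\xi_2)^{1/2}H=e^{i\Phi}\prod_{j=1}^2\big(\xi_j-\zeta_j+O(1)\big)-e^{-i\Phi}\prod_{j=1}^2\big(\xi_j+\zeta_j+O(1)\big).
\]
Here $\xi_j-\zeta_j=-i\lambda/(\xi_j+\zeta_j)$ has modulus at least $c\log\lambda$. Up to a zero-free holomorphic factor, $H$ therefore equals
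\begin{equation}\label{quant}
 e^{2i\Psi}(1+o(1))-1+o(1),\qquad\Psi=\Phi+\frac1{2i}\sum_{j=1}^2\log\frac{-i\lambda}{(\xi_j+\zeta_j)^2}.
\end{equation}

We have $d\Psi/ds=\int_1^2(s/\xi)\,dr+O(1/R)$, so $|d\Psi/ds-1|\leq1/10$ in $\mathcal R$ if $\eta$ is small. On the upper edge of $\mathcal R$ the function $\Phi$ is real and $\im\Psi=(1+o(1))\log R$. Hence $\im\Psi$ vanishes exactly once on each vertical segment of $\mathcal R$, at a point with $-2\log R\leq\im s\leq-\frac12\log R$. Along the curve formed by these points $\Psi$ is real and increases by at least $R/2$. Thus $\mathcal R$ contains at least $R/10$ disjoint closed disks of radius $1$ whose centers $s_k$ satisfy $\Psi(s_k)\in\pi\Z$. On their boundaries $0.9\leq|\Psi-\Psi(s_k)|\leq1.1$. By (\ref{quant}) and Rouch\'e's theorem, each disk contains a zero of $H$.

The last assertion follows because $M=C\lambda^{(d+1)/2}$ for $\varepsilon=1$.
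\end{proof}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:lower} determine the growth exponent of $N(V)$ in odd dimensions. In even dimensions they place it between $2-\frac2{d+1}$ and $2-\frac1d$, and we do not know its exact value. By Step 1 in the proof of Theorem \ref{thm:main}, only the eigenvalues close to $0$ could make it exceed the lower value. Remark \ref{rem:sharp} shows that a better bound for them would require information beyond Lemmas \ref{lem:degree} and \ref{lem:lower}.
\end{rem}

\section{Appendix}

We use two known estimates. The first is Theorem 12 of \cite{FS}: if $\max\{2,d-1\}\leq\alpha\leq d+1$ and $r=2d\alpha/(d-1+\alpha)$, then for $\re\kappa>0$
\begin{equation}\label{FS}
 \|w_1(-\Delta+\kappa^2)^{-1}w_2\|_\alpha\leq C|\kappa|^{\frac{d-1}\alpha-1}\|w_1\|_{L^r}\|w_2\|_{L^r}.
\end{equation}
Note that $2\leq r\leq d+1$, so (\ref{weights}) applies. The second follows from the Kato--Seiler--Simon inequality (\cite{Simon} Theorem 4.1) and H\"older's inequality:
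\begin{equation}\label{KSS}
 \|w_1\,\phi(-i\nabla)\,w_2\|_q\leq C\|w_1\|_{L^{d+1}}\|\phi\|_{L^q}\|w_2\|_{L^{d+1}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:res}]
The matrix elements of $T(\kappa)$ between bounded functions of compact support are holomorphic in $\kappa$, and the same will be true of $T_0(\kappa)$. A locally bounded $\Sch_\alpha$-valued function with this property is holomorphic, so only the estimates need proof.

(i) Let $\alpha\in\{d,d+1\}$. We must show that $\|T(\kappa)\|_\alpha\leq Cm|\kappa|^{(d-1)/\alpha-1}$. For $\re\kappa>0$ this is (\ref{FS}). Since Schatten norms are lower semicontinuous under weak convergence, (\ref{FS}) extends to the kernels $w_1(x)G_\kappa(x-y)w_2(y)$ with $\re\kappa=0$, $\kappa\neq0$.

The continuation formula $K_\nu(ze^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(z)\mp i\pi I_\nu(z)$, see \cite{NIST} Section 10.34, and the identity
\begin{equation}\label{sphere}
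 \int_\Sph e^{\kappa\omega\cdot x}\,d\omega=(2\pi)^{d/2}(\kappa|x|)^{1-d/2}I_{d/2-1}(\kappa|x|)
\end{equation}
show that, with nonzero constants $b_\pm$,
\begin{equation}\label{jump}
 G_\kappa(x)=G_{-\kappa}(x)+b_\pm\kappa^{d-2}\int_\Sph e^{\kappa\omega\cdot x}\,d\omega,\qquad\frac\pi2\leq\pm\arg\kappa<\pi .
\end{equation}
Thus $T(\kappa)=T(-\kappa)+b_\pm B(\kappa)$. In view of (\ref{B}) it remains to estimate $B(\kappa)$ for $\kappa=\tau+is$ with $|\tau|\leq1\leq|s|$.

Applying (\ref{jump}) at $\kappa=is$ and (\ref{FS}) with $w_1=w$, $w_2=\overline w$, we get
\[
 |s|^{d-2}\|E_w(is)\|_{2\alpha}^2=|s|^{d-2}\|E_w(is)E_w(is)^*\|_\alpha\leq C|s|^{\frac{d-1}\alpha-1}\|w\|_{L^r}^2 .
\]
Expanding $e^{\tau\omega\cdot x}$ into a series over multi-indices $\sigma$ gives
\[
 E_w(\tau+is)=\sum_\sigma\frac{\tau^{|\sigma|}}{\sigma!}E_{x^\sigma w}(is)\,\omega^\sigma .
\]
Multiplication by $\omega^\sigma$ is a contraction on $L^2(\Sph)$, and $|x^\sigma|/\sigma!\leq2^{-|\sigma|}e^{2d|x|}$. Hence, by (\ref{weights}),
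\[
 |s|^{d-2}\|E_{W_j}(\pm\kappa)\|_{2\alpha}^2\leq Cm|s|^{\frac{d-1}\alpha-1}.
\]
Since $|s|\leq|\kappa|\leq2|s|$, H\"older's inequality gives the required bound on $\|B(\kappa)\|_\alpha$.

(ii) For $|\arg\kappa|\leq\varphi$ we have $\int_{\R^d}\big||\xi|^2+\kappa^2\big|^{-q}d\xi\leq C_\varphi/|\kappa|$, so the first estimate follows from (\ref{KSS}). The second is a consequence of (\ref{FS}) with $\alpha=d-1$.

(iii) For odd $d$ the function $z^{d/2-1}K_{d/2-1}(z)$ is a polynomial times $e^{-z}$. For even $d$ we use the series for $K_{d/2-1}$, see \cite{NIST} Section 10.31, together with (\ref{sphere}). In both cases
\[
 G_\kappa(x)=a_\kappa(x)-c_d\log\kappa\;\kappa^{d-2}\int_\Sph e^{\kappa\omega\cdot x}\,d\omega,
\]
where
\[
 a_\kappa(x)=|x|^{2-d}\phi_1(\kappa|x|)+\kappa^{d-2}\phi_2(\kappa|x|)\log|x| .
\]
Here $\phi_1$ and $\phi_2$ are entire functions of exponential type at most $1$, and $c_d=0$, $\phi_2=0$ for odd $d$. Thus $a_\kappa$ is entire in $\kappa$, it satisfies $(-\Delta+\kappa^2)a_\kappa=\delta_0$, and
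\[
 |a_\kappa(x)|+|\nabla a_\kappa(x)|\leq C|x|^{1-d}e^{3|x|},\qquad|\kappa|<2 .
\]
Let $T_0(\kappa)$ have the kernel $W_1(x)a_\kappa(x-y)W_2(y)$.

For $j\in\Z^d$ let $\mathbf 1_j$ be the indicator function of $j+[0,1)^d$, and fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $[-1,1]^d$. In the kernel of $\mathbf 1_jT_0(\kappa)\mathbf 1_l$ we may replace $a_\kappa$ by $a_{jl}=\chi(\cdot-j+l)\,a_\kappa$. By the properties just listed, $(1-\Delta)a_{jl}$ is a measure of total variation at most $Ce^{3|j-l|}$. Hence
\[
 |\widehat{a_{jl}}(\xi)|\leq Ce^{3|j-l|}(1+|\xi|^2)^{-1}.
\]
The right-hand side belongs to $L^q$, since $2q>d$. From (\ref{KSS}) and (\ref{weights}) we obtain
\[
 \|\mathbf 1_jT_0(\kappa)\mathbf 1_l\|_q\leq Cm\,e^{3|j-l|-2d|j|-2d|l|}\leq Cm\,e^{-|j|-|l|}.
\]
Summation over $j$ and $l$ completes the proof.
\end{proof}

\end{document}
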